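\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\dmin}{\delta^0}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\oX}{\overline{X}}

\title{Exact degree thresholds for $k$-strong orientations of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Bang-Jensen and Wei proved that minimum semi-degree $\lfloor(n+k-1)/2\rfloor$ forces a $k$-strong orientation of a large $n$-vertex digraph when $k\le0.094n$. We determine the threshold for every $k$: if $n\ge5000$, then every $n$-vertex digraph $D$ with $\dmin(D)\ge\max\{2k,\lfloor(n+k-1)/2\rfloor\}$ has a $k$-strong orientation, and this is sharp for all $k<n/2$. More generally, if $n$ exceeds an absolute constant, it suffices that $\dmin(D)\ge2k$ and $d_D^+(x)+d_D^-(y)\ge n+k-2$ for every missing arc $xy$. This strengthens both main theorems of Bang-Jensen and Wei, and it extends their Woodall-type theorem from fixed $k$ to all $k<n/2$. We also obtain the exact minimum total degree threshold for large $n$ and all $k<n/2$.
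\end{abstract}

\section{Introduction}\label{sec1}

We follow~\cite{BJG} for standard terminology. Digraphs are finite and have no loops or parallel arcs. Two opposite arcs form a \textbf{digon}. An \textbf{orientation} of a digraph $D$ arises from $D$ by removing one arc of every digon. We call $D$ \textbf{$k$-strong} if $|V(D)|>k$ and $D-S$ is strongly connected whenever $|S|<k$. Throughout, $k$ is a positive integer. An undirected graph is identified with the digraph that has a digon in place of each edge.

For arc-connectivity the orientation problem is well understood. By theorems of Robbins~\cite{Robbins} for $k=1$ and Nash-Williams~\cite{NW} in general, $2k$-edge-connected graphs have $k$-arc-strong orientations, and Jackson~\cite{Jackson} extended this to $2k$-arc-strong digraphs. The vertex version is a long-standing conjecture.

\begin{conjecture}[Jackson and Thomassen~\cite{Thomassen1989}]\label{conjJT}
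Every $2k$-strong digraph has a $k$-strong orientation.
\end{conjecture}

For graphs, Thomassen~\cite{Thomassen2015} settled the case $k=2$. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi~\cite{GJKV} showed that connectivity $320k^2$ suffices, and Bai, Bang-Jensen and Yan~\cite{BBY} lowered this to $(8+o(1))k^2$. Belgi and Nutov~\cite{BN} proved that connectivity $(2+\varepsilon)k$ suffices for $n$-vertex graphs with $k\ge C_\varepsilon\log n$. For results on generalizations of tournaments, see~\cite{Zhou} and the references there.

Bang-Jensen and Wei~\cite{BJW} studied which degree conditions force a $k$-strong orientation. Let $\dmin(D)$ be the least indegree or outdegree in $D$, and let $\delta(D)$ be the least total degree $d_D^+(v)+d_D^-(v)$. A \textbf{missing arc} is an ordered pair $xy$ of distinct vertices that is not an arc. Let $\sigma_2(D)$ be the minimum of $d_D^+(x)+d_D^-(y)$ over all missing arcs $xy$, or $\infty$ if there are none. This is the parameter in Woodall's theorem on Hamilton cycles~\cite{Woodall}.

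\begin{theorem}[Bang-Jensen and Wei~\cite{BJW}]\label{thmBJW}
An $n$-vertex digraph $D$ has a $k$-strong orientation in each of the following cases.
\begin{enumerate}
\item[(a)] $\dmin(D)\ge\lfloor(n+k-1)/2\rfloor$, $k\le\alpha n$ and $n\ge n_0(\alpha)$, where $\alpha<0.094882\ldots$ is fixed.
\item[(b)] $\sigma_2(D)\ge n+2k-2$ and $n\ge n_0(k)$.
\end{enumerate}
\end{theorem}

In a $k$-strong orientation every vertex has at least $2k$ neighbours, so the full range of the problem is $n\ge2k+1$. Our first result gives the semi-degree threshold throughout this range once $n\ge5000$.

\begin{theorem}\label{thmsemi}
Let $n\ge5000$ and $k\ge1$. Every $n$-vertex digraph $D$ with
\[
\dmin(D)\ge\max\left\{2k,\left\lfloor\frac{n+k-1}{2}\right\rfloor\right\}
\]
has a $k$-strong orientation.
\end{theorem}

Two constructions from~\cite{BJW} show that this bound is sharp, as are those in Theorems~\ref{thmtotal} and~\ref{thmore}.

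\begin{proposition}\label{propsharp}
For all $n\ge2k+1$ there are $n$-vertex digraphs $D_1$ and $D_2$ with no $k$-strong orientation such that
\begin{align*}
\dmin(D_1)&=\left\lfloor\tfrac{n+k-1}{2}\right\rfloor-1,&
\delta(D_1)&=\left\lfloor\tfrac{3n+k-3}{2}\right\rfloor-1,&
\sigma_2(D_1)&=n+k-3,\\
\dmin(D_2)&=2k-1,&
\delta(D_2)&=4k-2,&
\sigma_2(D_2)&=n+2k-3.
\end{align*}
\end{proposition}

Thus, for $n\ge\max\{5000,2k+1\}$, the degree bound of Theorem~\ref{thmBJW}(a) forces a $k$-strong orientation if and only if $n\ge3k+1$. For the total degree, the change of regime takes place near $k=3n/7$.

\begin{theorem}\label{thmtotal}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and $k\ge1$, every $n$-vertex digraph $D$ with $\delta(D)\ge\max\{4k-1,\lfloor(3n+k-3)/2\rfloor\}$ has a $k$-strong orientation.
\end{theorem}

This was proved in~\cite{BJW} for the range of $k$ in Theorem~\ref{thmBJW}(a). Our second main result contains both parts of Theorem~\ref{thmBJW}.

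\begin{theorem}\label{thmore}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and $k\ge1$, every $n$-vertex digraph $D$ with $\sigma_2(D)\ge n+k-2$ and $\dmin(D)\ge2k$ has a $k$-strong orientation.
\end{theorem}

The digraph $D_2$ shows that $2k$ cannot be lowered here. The digraph $D_1$ shows the same for $n+k-2$ when $n\ge3k+3$. For $n\le3k+2$, the condition on $\sigma_2$ follows from $\dmin(D)\ge2k$.

If $xy$ is a missing arc, then $d_D^+(x),d_D^-(y)\le n-2$. Hence $\sigma_2(D)\ge n+2k-2$ and $n\ge2k+1$ imply $\dmin(D)\ge2k$, and we obtain Theorem~\ref{thmBJW}(b) for the whole range of $k$.

\begin{corollary}\label{corwoodall}
There is an absolute constant $n_0$ such that every digraph $D$ on $n\ge\max\{n_0,2k+1\}$ vertices with $\sigma_2(D)\ge n+2k-2$ has a $k$-strong orientation.
\end{corollary}

Theorem~\ref{thmore} proves Conjecture~\ref{conjJT} for all large digraphs with $\sigma_2(D)\ge n+k-2$. For graphs it gives a characterization: if $n\ge n_0$ and any two nonadjacent vertices have degree sum at least $n+k-2$, then a $k$-strong orientation exists exactly when the minimum degree is at least $2k$. The connectivity bounds quoted above do not yield these results, since our degree conditions allow separators of size $k+1$. Analogous degree and degree-sum problems for rigidity are studied in~\cite{KLM,JLV}.

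\medskip
\noindent\textbf{Proof strategy and organization.}
As in~\cite{BJW}, we combine randomness with a count of the cuts that have few forward arcs. The uniformly random orientation used there for Theorem~\ref{thmBJW}(a) cannot reach our threshold, because a $k$-strong orientation of a $2k$-regular graph must be Eulerian. We orient only a random part of the digons and finish deterministically, so that all indegrees and outdegrees are at least $k$. With positive probability, such a completion exists and \emph{every} such completion is $k$-strong.

Section~\ref{sec2} contains the constructions, the completion lemma and a counting lemma that treats all separators at once. In Section~\ref{sec3} we carry out the plan for $k\ge180\ln n$. We then deduce Theorem~\ref{thmsemi} for all $k$ by adding universal vertices, and prove Theorem~\ref{thmtotal}. Section~\ref{sec4} completes the proof of Theorem~\ref{thmore} with a separate argument for small $k$. Section~\ref{sec5} states what remains open.

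\section{Preliminaries}\label{sec2}

Let $D$ be a digraph with vertex set $V$ and $|V|=n$. For $X\subseteq V$, put $\oX=V\setminus X$. For disjoint $X,Y\subseteq V$, we denote by $e_D(X,Y)$ the number of arcs with tail in $X$ and head in $Y$. Two vertices are \textbf{neighbours} if at least one arc joins them, and $i_D(X)$ is the number of unordered pairs of neighbours in $X$. Arcs that lie in no digon are called \textbf{single}; they belong to every orientation. The \textbf{converse} of $D$ is obtained by reversing all arcs, and it has the same values of $\dmin$, $\delta$ and $\sigma_2$.

A \textbf{$k$-pair} is an ordered pair $(A,B)$ of disjoint nonempty subsets of $V$ with $|A|+|B|=n-k+1$. For $n\ge k+1$, a digraph $T$ on $V$ is $k$-strong if and only if $e_T(A,B)>0$ for every $k$-pair. Indeed, if $|S|<k$ and $T-S$ is not strong, then $V\setminus S$ splits into two nonempty sets with no arc from the first to the second, and these sets can be shrunk to a $k$-pair. The other direction is immediate.

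If $xy$ is a missing arc, then $N_D^+(x)$ and $N_D^-(y)$ both lie in $V\setminus\{x,y\}$. So $\sigma_2(D)\ge n+k-2$ implies that
\begin{equation}\label{eqcommon}
|N_D^+(x)\cap N_D^-(y)|\ge k\qquad\text{for every missing arc }xy.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propsharp}]
In both cases we start from the digraph with all $n(n-1)$ arcs. For $D_1$, take a $k$-pair $(A,B)$ with $|A|=\lfloor(n-k+1)/2\rfloor$ and delete all arcs from $A$ to $B$. Then $D_1$ is not $k$-strong. The outdegrees in $A$ equal $|A|+k-2$, the indegrees in $B$ equal $|B|+k-2$, and all other indegrees and outdegrees equal $n-1$.

For $D_2$, delete $n-2k$ digons at one vertex $v$. Now $v$ has only $2k-1$ neighbours, so no orientation is $k$-strong. The other ends of the deleted digons have indegree and outdegree $n-2\ge2k-1$. The stated values follow.
\end{proof}

The next lemma is a case of the theorem of Frank and Gy\'arf\'as~\cite{FG} on orientations with degree bounds. We include the usual path-reversal proof.

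\begin{lemma}\label{lemcomplete}
Let $R$ be a digraph in which every vertex has at least $2k$ neighbours. If
\[
i_R(X)+\min\{e_R(X,\oX),e_R(\oX,X)\}\ge k|X|\qquad\text{for all }X\subseteq V(R),
\]
then $R$ has an orientation $T$ with $\dmin(T)\ge k$.
\end{lemma}

\begin{proof}
Choose an orientation $T$ that minimizes $\sum_v\bigl(\max\{k-d_T^+(v),0\}+\max\{k-d_T^-(v),0\}\bigr)$, and suppose that this sum is positive. By symmetry, assume that $d_T^+(v)<k$ for some $v$. Then $d_T^-(v)>k$.

Call an arc of $T$ reversible if it lies in a digon of $R$. Let $X$ consist of $v$ and all vertices that can reach $v$ along reversible arcs. No reversible arc enters $X$, so $T$ contains all arcs of $R$ leaving $X$. Therefore
\[
\sum_{x\in X}d_T^+(x)=i_R(X)+e_R(X,\oX)\ge k|X|,
\]
and some $u\in X$ has $d_T^+(u)>k$. Reversing a path of reversible arcs from $u$ to $v$ decreases the minimized sum, a contradiction.
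\end{proof}

We also use the following estimate of Bang-Jensen and Wei~\cite[Lemma~4.2]{BJW}.

\begin{lemma}\label{lembip}
Let $G$ be a bipartite graph with parts of sizes $a,b\ge1$, and let $0\le t\le a+b$. If any two nonadjacent vertices in different parts have degree sum at least $t$, then $G$ has at least $tab/(a+b)$ edges.
\end{lemma}

\begin{proof}
Let the bipartite complement $H$ of $G$ have $h$ edges. The ends of each edge of $H$ have degree sum at most $a+b-t$ in $H$. By convexity, $h^2/a+h^2/b\le\sum_vd_H(v)^2\le(a+b-t)h$. Hence $h\le ab-tab/(a+b)$.
\end{proof}

Our counting lemma is in the spirit of Karger's cut counting~\cite{Karger} and of the counts in~\cite{BJW}. In~\cite{BJW} the separator is fixed first, which costs a factor of about $\binom{n}{k-1}$. We avoid this factor by showing that a $k$-pair with few forward arcs is almost determined by one missing arc.

\begin{lemma}\label{lemcount}
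Let $D$ be a digraph on $n\ge2k+1$ vertices with $\sigma_2(D)\ge n+k-2$.
\begin{enumerate}
\item[(a)] Every $X\subseteq V$ satisfies $e_D(X,\oX)\ge\frac k2\min\{|X|,|\oX|\}$.
\item[(b)] For $\ell>0$, let $\mathcal P_\ell$ be the set of $k$-pairs $(A,B)$ with $|A||B|/(|A|+|B|)\ge\ell$. Then $e_D(A,B)\ge\ell$ for all $(A,B)\in\mathcal P_\ell$. If moreover $0<\rho<1$ and $n^3\rho^{\ell}\le1/10$, then
\[
\sum_{(A,B)\in\mathcal P_\ell}\rho^{e_D(A,B)}\le\frac29.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $X$ and $\oX$ are nonempty. By~\eqref{eqcommon}, every missing arc $xy$ from $X$ to $\oX$ satisfies $|N_D^+(x)\cap\oX|+|N_D^-(y)\cap X|\ge k$. Lemma~\ref{lembip}, applied to the arcs from $X$ to $\oX$, gives $e_D(X,\oX)\ge k|X||\oX|/n$, which implies (a).

(b) Define the \textbf{type} of a $k$-pair $(A,B)$ as the minimum of
\[
|N_D^+(x)\cap B|+|N_D^-(y)\cap A|
\]
over all missing arcs $xy$ with $x\in A$ and $y\in B$. This minimum is less than $|A|+|B|$. It is at least $1$ by~\eqref{eqcommon}, since only $k-1$ vertices lie outside $A\cup B$. If no arc from $A$ to $B$ is missing, let the type be $|A|+|B|=n-k+1$. By Lemma~\ref{lembip}, a pair in $\mathcal P_\ell$ of type $t$ has $e_D(A,B)\ge t\ell\ge\ell$.

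We claim that at most $2n^{3t}$ pairs have type $t$. Note that $\binom{2n}{t}\le2n^t$. For $t=n-k+1$ the claim follows, because there are at most $\binom{2n}{t}$ $k$-pairs altogether. Otherwise, let $xy$ attain the minimum for $(A,B)$, and put
\[
A_0=V\setminus(N_D^-(y)\cup\{y\}),\qquad B_0=V\setminus(N_D^+(x)\cup\{x\}).
\]
Then $|A\setminus A_0|+|B\setminus B_0|=t$. The degree condition gives $|A_0|+|B_0|\le n-k=|A|+|B|-1$, and hence
\[
|A_0\setminus A|+|B_0\setminus B|\le t-1.
\]
There are at most $n^2$ choices for $xy$, and $xy$ determines $A_0$ and $B_0$. There are at most $\binom{2n}{t}$ choices for $(A\setminus A_0,B\setminus B_0)$. Finally, $(A_0\setminus A,B_0\setminus B)$ is a selection of at most $t-1$ out of $|A_0|+|B_0|\le n-1$ elements, which can be made in at most $n^{t-1}$ ways. These data determine $(A,B)$, so there are at most $2n^{2t+1}\le2n^{3t}$ pairs of type $t$.

The sum in (b) is therefore at most $2\sum_{t\ge1}(n^3\rho^\ell)^t\le2/9$.
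\end{proof}

\section{Proofs of Theorems~\ref{thmsemi} and~\ref{thmtotal}}\label{sec3}

\subsection{A random partial orientation lemma}

Condition~\eqref{eqslack} below says that the hypothesis of Lemma~\ref{lemcomplete} survives the loss of an $\eta$-fraction of the arcs leaving each vertex set.

\begin{lemma}\label{lemrandom}
Let $D$ be an $n$-vertex digraph with $\sigma_2(D)\ge n+k-2$ in which every vertex has at least $2k$ neighbours. Suppose that $0<\eta<1$ and
\begin{equation}\label{eqslack}
i_D(X)+(1-\eta)\min\{e_D(X,\oX),e_D(\oX,X)\}\ge k|X|\qquad\text{for all }X\subseteq V.
\end{equation}
Suppose also that, for some real numbers $0<p\le1/2$ and $0<m\le k/20$, each of
\[
\beta_1=n\left(\frac{1+p}{2^{\eta}}\right)^{k/2},\qquad
\beta_2=n^2\,3^m\left(1-\frac{2p^2}{3}\right)^{\dmin(D)-k-m},\qquad
\beta_3=n^3(1-p)^{0.95m}
\]
is at most $1/10$. Then $D$ has a $k$-strong orientation.
\end{lemma}

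\begin{proof}
Form a spanning subdigraph $R$ of $D$ as follows. Keep all single arcs. Independently for each digon $\{xy,yx\}$, keep only $xy$ with probability $p$, keep only $yx$ with probability $p$, and keep both arcs otherwise. Then $R$ has the same pairs of neighbours as $D$. Each arc of $D$ is deleted with probability at most $p$ and is a single arc of $R$ with probability at least $p$.

For $z\in V$, let $W(z)$ consist of $z$ and the heads of the single arcs of $D$ with tail $z$. We show that, with positive probability, $R$ has the following three properties.
\begin{enumerate}
\item[(R1)] $e_R(X,\oX)\ge(1-\eta)e_D(X,\oX)$ for all $X\subseteq V$.
\item[(R2)] If $x\ne z$ and $|W(z)|\le k+m$, then there are at least $m$ vertices $y\ne z$ such that $xy$ is a single arc of $R$ and $zy$ is not an arc of $R$. The corresponding statement holds for the converses of $D$ and $R$.
\item[(R3)] For every $k$-pair $(A,B)$ with $|A|,|B|\ge m$, some single arc of $R$ goes from $A$ to $B$.
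\end{enumerate}

\noindent\textbf{Property (R1).}
Let $q=(1+p)2^{-\eta}$. Since $\beta_1\le1/10$, we have $q<1$. Fix $X$ with $j=\min\{|X|,|\oX|\}\ge1$. Put $e=e_D(X,\oX)$, and let $Z$ count the deleted arcs from $X$ to $\oX$. These arcs are deleted independently, so $\Exp\,2^Z\le(1+p)^e$. Markov's inequality and Lemma~\ref{lemcount}(a) give $\Prob(Z>\eta e)\le q^e\le q^{kj/2}$. There are at most $2n^j$ sets $X$ for each $j$. Thus (R1) fails with probability at most $2\sum_{j\ge1}\beta_1^j\le2/9$.

\medskip
\noindent\textbf{Property (R2).}
Fix $x\ne z$ with $|W(z)|\le k+m$. The set $N_D^+(x)\setminus W(z)$ has at least $\dmin(D)-k-m$ vertices. For each $y$ in this set, $zy$ is either missing from $D$ or lies in a digon of $D$. So $y$ has the required property with probability at least $p^2$. These events are independent, since they concern different pairs of vertices. If $Z$ is the number of them that occur, then
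\[
\Prob(Z<m)\le3^m\,\Exp\,3^{-Z}\le3^m\left(1-\frac{2p^2}{3}\right)^{\dmin(D)-k-m}.
\]
Summing over $x$ and $z$, and doing the same for the converse, we see that (R2) fails with probability at most $2\beta_2\le1/5$.

\medskip
\noindent\textbf{Property (R3).}
We have $n\ge2k+1$ and $m\le k/20$. Hence a $k$-pair with $|A|,|B|\ge m$ satisfies
\[
\frac{|A||B|}{|A|+|B|}\ge m\left(1-\frac{m}{n-k+1}\right)\ge0.95m.
\]
It violates (R3) with probability at most $(1-p)^{e_D(A,B)}$. By Lemma~\ref{lemcount}(b) with $\rho=1-p$ and $\ell=0.95m$, property (R3) fails with probability at most $2/9$.

\medskip
Since $2/9+1/5+2/9<1$, we can fix $R$ with all three properties. By~\eqref{eqslack}, (R1) and Lemma~\ref{lemcomplete}, $R$ has an orientation $T$ with $\dmin(T)\ge k$. This is also an orientation of $D$, and it contains every single arc of $R$.

Suppose that $e_T(A,B)=0$ for some $k$-pair $(A,B)$. By (R3), one of $A$ and $B$ has fewer than $m$ vertices. Passing to converses if necessary, assume that $|A|<m$. The set $U=V\setminus B$ contains $A$ and all out-neighbours in $T$ of the vertices of $A$, and
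\[
|U|=|A|+k-1<k+m.
\]
As $\dmin(T)\ge k$, we have $|U|\ge k+1$, so $A$ contains two distinct vertices $x$ and $z$. Also $W(z)\subseteq U$, so (R2) applies to $x$ and $z$. It gives at least $m$ vertices in $N_T^+(x)\setminus N_T^+(z)$. Therefore $|U|\ge d_T^+(z)+m\ge k+m$, a contradiction. Hence $T$ is $k$-strong.
\end{proof}

\begin{proposition}\label{proplarge}
Let $D$ be an $n$-vertex digraph with $\sigma_2(D)\ge n+k-2$ and $\dmin(D)\ge2k$. If $k\ge180\ln n$, then $D$ has a $k$-strong orientation.
\end{proposition}

\begin{proof}
Every vertex has at least $2k$ neighbours. Summing the outdegrees over $X$ gives $2i_D(X)+e_D(X,\oX)\ge2k|X|$, and summing the indegrees gives the same with $e_D(\oX,X)$. So~\eqref{eqslack} holds with $\eta=1/2$. Take $p=1/3$ and $m=k/20$. Then
\begin{align*}
\beta_1&=n(8/9)^{k/4}\le n\exp(-0.029k),\\
\beta_2&\le n^2\,3^{k/20}(25/27)^{0.95k}\le n^2\exp(-0.018k),\\
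\beta_3&=n^3(2/3)^{0.0475k}\le n^3\exp(-0.019k).
\end{align*}
As $k\ge180\ln n$, all three are at most $n^{-0.4}$. Since $n\ge3$ and $n>2k\ge360\ln n$, we have $n>360$ and $n^{-0.4}<1/10$. Now apply Lemma~\ref{lemrandom}.
\end{proof}

\subsection{The semi-degree and total degree thresholds}

\begin{proof}[Proof of Theorem~\ref{thmsemi}]
Put $d=\max\{2k,\lfloor(n+k-1)/2\rfloor\}$ and $j=d-2k\ge0$. Obtain $D'$ from $D$ by adding $j$ new vertices, each joined by a digon to every other vertex. Let $n'=n+j$ and $k'=k+j$. Then $\dmin(D')\ge d+j=2k'$. Since $2d\ge n+k-2$, we also have
\[
\sigma_2(D')\ge4k'=2d+2j\ge n'+k'-2.
\]
In particular, $k'\ge(n'-2)/3\ge180\ln n'$, where the last inequality holds because $n'\ge5000$. By Proposition~\ref{proplarge}, $D'$ has a $k'$-strong orientation. Deleting the $j$ new vertices leaves a $k$-strong orientation of $D$.
\end{proof}

For $k>n/3$, the hypothesis of Theorem~\ref{thmtotal} does not imply $\dmin(D)\ge2k$, so we return to Lemma~\ref{lemrandom}.

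\begin{proof}[Proof of Theorem~\ref{thmtotal}]
Let $n$ be large. We have $\dmin(D)\ge\delta(D)-(n-1)\ge\lfloor(n+k-1)/2\rfloor$, and so $\sigma_2(D)\ge n+k-2$. If $n\ge3k+1$, then Theorem~\ref{thmsemi} applies. Assume therefore that $k\ge n/3$. Since $\delta(D)\ge4k-1$, every vertex has at least $2k$ neighbours, and $n\ge2k+1$.

We verify~\eqref{eqslack} with $\eta=1/20$. Fix $X\subseteq V$, and write $a=|X|$, $b=|\oX|$, $i=i_D(X)$ and $e=\min\{e_D(X,\oX),e_D(\oX,X)\}$. Summing over $X$ first the total degrees and then the numbers of neighbours gives
\begin{equation}\label{eqtotal}
4i+e+ab\ge\delta(D)a\qquad\text{and}\qquad2i+ab\ge2ka.
\end{equation}
Each vertex is incident with at most $2n-2-\delta(D)\le(n-k)/2$ missing arcs. Counting these at the smaller side of the cut, we get
\begin{equation}\label{eqcross}
e\ge ab\left(1-\frac{n-k}{2\max\{a,b\}}\right)\ge\frac kn\,ab.
\end{equation}

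Suppose first that $k\le0.4n$. Then $\delta(D)\ge(3n+k-4)/2\ge4.25k-2$, and $ab\le3e$ by~\eqref{eqcross}. The first inequality in~\eqref{eqtotal} gives $i+e\ge\delta(D)a/4$. As $k$ is large, it follows that
\[
i+0.95e\ge0.95(4.25k-2)a/4\ge ka.
\]

Now suppose that $k>0.4n$, so that $ab\le2.5e$. If $b\ge10$, then the first inequality in~\eqref{eqtotal} and $\delta(D)\ge4k-1$ give
\[
ka-i\le\frac{e+ab+a}{4}\le\frac{e+1.1ab}{4}\le0.95e.
\]
If $b<10$, then $a\ge3n/4$, and~\eqref{eqcross} gives $e\ge0.6ab$. The second inequality in~\eqref{eqtotal} then yields $ka-i\le ab/2\le0.95e$. This proves~\eqref{eqslack}.

Take $p=1/40$ and $m=10^{-4}k$. Then $(1+p)2^{-\eta}<1$. Since $\dmin(D)\ge\lfloor3k/2\rfloor$, we have $\dmin(D)-k-m\ge0.48k$, and hence
\[
\beta_2\le n^2\exp\bigl((\ln3-2)\,10^{-4}k\bigr).
\]
As $k\ge n/3$, each of $\beta_1,\beta_2,\beta_3$ is exponentially small in $n$. Lemma~\ref{lemrandom} completes the proof.
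\end{proof}

\section{Proof of Theorem~\ref{thmore}}\label{sec4}

In view of Proposition~\ref{proplarge}, it remains to treat small $k$. Some vertices may now have degrees too small for a union bound. We show that there are few such vertices, and we choose arcs for them deterministically.

In the next two lemmas, $D$ is an $n$-vertex digraph with $\sigma_2(D)\ge n+k-2$ in which every vertex has at least $2k$ neighbours, $\lambda$ is a positive integer with $(\lambda+1)^2<n$, and
\[
P=\{x\in V:d_D^+(x)\le\lambda\},\qquad Q=\{y\in V:d_D^-(y)\le\lambda\}.
\]

\begin{lemma}\label{lemlow}
Every $x\in P$ has at least $k$ out-neighbours outside $P$ and satisfies $d_D^+(x)\ge|P|$. Every $y\in Q$ has at least $k$ in-neighbours outside $Q$ and satisfies $d_D^-(y)\ge|Q|$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $P$. Let $P'\subseteq P$ with $1\le|P'|\le\lambda+1$. The vertices of $P'$ and their out-neighbours number at most $(\lambda+1)^2<n$. So some vertex $y\notin P'$ has no in-neighbour in $P'$. Let $x\in P'$. By~\eqref{eqcommon}, $x$ has at least $k$ out-neighbours in $N_D^-(y)$, and these lie outside $P'$. Moreover,
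\[
n+k-2\le d_D^+(x)+d_D^-(y)\le d_D^+(x)+n-1-|P'|,
\]
so $|P'|\le d_D^+(x)\le\lambda$. In particular, $P$ has no subset of size $\lambda+1$. If $P$ is nonempty, we may therefore take $P'=P$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lemfix}
There is a set $F$ of at most $k(|P|+|Q|)$ arcs of $D$, containing no digon, with the following property. In the digraph $(V,F)$, every nonempty $A\subseteq P$ has at least $k$ out-neighbours outside $A$, and every nonempty $B\subseteq Q$ has at least $k$ in-neighbours outside $B$.
\end{lemma}

\begin{proof}
Since $2\lambda<n-1\le\sigma_2(D)$, no missing arc has its tail in $P$ and its head in $Q$. Order $L=P\cup Q$ linearly, with $P\setminus Q$ first, then $P\cap Q$, and $Q\setminus P$ last. For $x\in P$, let $O(x)$ be the set of out-neighbours of $x$ that lie outside $L$ or come after $x$. For $y\in Q$, let $I(y)$ be the set of in-neighbours of $y$ that lie outside $L$ or come before $y$. We have $O(x)\supseteq N_D^+(x)\setminus P$ and $I(y)\supseteq N_D^-(y)\setminus Q$, so these sets have size at least $k$ by Lemma~\ref{lemlow}.

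Let $v\in P\cap Q$. Every later vertex of $L$ lies in $Q$, and hence in $O(v)$. Every earlier vertex lies in $P$, and hence in $I(v)$. Thus $O(v)\cup I(v)$ contains all neighbours of $v$, and $|O(v)\cup I(v)|\ge2k$. We can therefore choose $k$-element sets $O'(x)\subseteq O(x)$ for $x\in P$ and $I'(y)\subseteq I(y)$ for $y\in Q$ such that $O'(v)\cap I'(v)=\varnothing$ for all $v\in P\cap Q$.

Let $F$ consist of the arcs from $x$ to $O'(x)$ for $x\in P$ and the arcs from $I'(y)$ to $y$ for $y\in Q$. The arcs of $F$ inside $L$ all go forward in the order. The arcs of $F$ between a vertex $v\in L$ and $V\setminus L$ were all chosen at $v$, and they have distinct ends in $V\setminus L$. So $F$ contains no digon. Finally, if $x$ is the last vertex of $A$, then $O'(x)\cap A=\varnothing$, and if $y$ is the first vertex of $B$, then $I'(y)\cap B=\varnothing$.
\end{proof}

For small $k$ we can now prove more than Theorem~\ref{thmore} requires.

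\begin{proposition}\label{propsmall}
There is an absolute constant $n_1$ such that the following holds for all $n\ge n_1$ and $k\le n^{1/8}$. An $n$-vertex digraph $D$ with $\sigma_2(D)\ge n+k-2$ has a $k$-strong orientation if and only if each of its vertices has at least $2k$ neighbours.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Suppose that it holds, let $n$ be large, and put $\mu=\lceil n^{1/7}\rceil$. One of the three intervals $(\mu^{j-1},\mu^j]$ with $j\in\{1,2,3\}$ contains neither the minimum outdegree nor the minimum indegree of $D$. Fix such a $j$ and put $\lambda=\mu^j$. Then $\lambda\ge n^{1/7}$ and $(\lambda+1)^2<n$. Let $P$, $Q$ and $F$ be as above.

If $P\ne\varnothing$, then the minimum outdegree is at most $\lambda$, and hence at most $\lambda/\mu$. So Lemma~\ref{lemlow} gives $|P|\le\lambda/\mu$. Likewise $|Q|\le\lambda/\mu$. Since $k/\mu\le n^{-1/56}$, we have
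\begin{equation}\label{eqF}
|F|\le\frac{2k\lambda}{\mu}\le\frac{\lambda}{20}\qquad\text{and}\qquad k\le\frac{\lambda}{20}.
\end{equation}

Let $T$ be a random orientation of $D$ that contains $F$, with all digons disjoint from $F$ oriented uniformly and independently. An arc of $D$ whose reverse is not in $F$ belongs to $T$ with probability at least $1/2$. By~\eqref{eqF}, a vertex $x\notin P$ is the tail of at least $0.95\lambda$ such arcs. Hence
\[
\Prob\bigl(d_T^+(x)\le\lambda/4\bigr)\le2^{\lambda/4}\,\Exp\,2^{-d_T^+(x)}\le2^{\lambda/4}(3/4)^{0.95\lambda}\le\exp(-\lambda/11).
\]
The same bound holds for the indegree of a vertex outside $Q$. So, with probability $1-o(1)$,
\begin{equation}\label{eqdegrees}
d_T^+(x)>\lambda/4\ \text{ for all }x\notin P\qquad\text{and}\qquad d_T^-(y)>\lambda/4\ \text{ for all }y\notin Q.
\end{equation}

A $k$-pair $(A,B)$ with $|A|,|B|\ge\lambda/5$ belongs to $\mathcal P_{\lambda/10}$. By Lemma~\ref{lemcount}(b) and~\eqref{eqF}, it satisfies $e_D(A,B)\ge\lambda/10\ge2|F|$, and so
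\[
\Prob\bigl(e_T(A,B)=0\bigr)\le2^{-(e_D(A,B)-|F|)}\le2^{-e_D(A,B)/2}.
\]
Apply Lemma~\ref{lemcount}(b) with $\rho=2^{-1/2}$ and $\ell=\lambda/10$. With probability at least $7/9$, all these pairs have $e_T(A,B)>0$. Fix $T$ with this property that also satisfies~\eqref{eqdegrees}.

Suppose that $e_T(A,B)=0$ for some $k$-pair. Then one of its sides has fewer than $\lambda/5$ vertices, and by symmetry we may assume that it is $A$. Every $x\in A$ has $d_T^+(x)<|A|+k<\lambda/4$, so $A\subseteq P$ by~\eqref{eqdegrees}. By Lemma~\ref{lemfix}, $A$ has at least $k$ out-neighbours in $T$ outside $A$. Only $k-1$ vertices lie outside $A\cup B$, so one of these out-neighbours is in $B$, a contradiction. Hence $T$ is $k$-strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmore}]
Choose $n_0\ge n_1$ such that $180\ln n\le n^{1/8}$ for all $n\ge n_0$. Apply Proposition~\ref{propsmall} if $k\le n^{1/8}$, and Proposition~\ref{proplarge} otherwise.
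\end{proof}

\section{Remarks}\label{sec5}

\noindent\textbf{Small orders.}
Theorem~\ref{thmsemi} and Proposition~\ref{propsharp} determine the semi-degree threshold for all but finitely many pairs $(n,k)$ with $n\ge2k+1$. We have not settled the orders $n<5000$. The constant is not optimized, but our union bounds do not reach the smallest cases. We expect that no lower bound on $n$ is needed.

\begin{conjecture}\label{conjall}
Every digraph $D$ on at most $3k+2$ vertices with $\dmin(D)\ge2k$ has a $k$-strong orientation.
\end{conjecture}

By the reduction in the proof of Theorem~\ref{thmsemi}, this conjecture is equivalent to that theorem holding for all $n$.

\medskip
\noindent\textbf{A possible characterization.}
Is it true that a digraph with $\sigma_2(D)\ge n+k-2$ has a $k$-strong orientation whenever each of its vertices has at least $2k$ neighbours? For large $n$, Proposition~\ref{propsmall} gives a positive answer when $k\le n^{1/8}$, and Theorem~\ref{thmore} gives one for undirected graphs and every $k$. We leave the general case open.

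\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{BBY}
H.~Bai, J.~Bang-Jensen and J.~Yan,
Sharp connectivity thresholds for mixed rigidity packings and improved bounds for highly connected orientations of graphs,
arXiv:2609.24463 (2026).

\bibitem{BJG}
J.~Bang-Jensen and G.~Gutin,
\emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, London, 2009.

\bibitem{BJW}
J.~Bang-Jensen and S.~Wei,
Degree conditions for $k$-strong orientations of digraphs,
arXiv:2609.36551 (2026).

\bibitem{BN}
A.~Belgi and Z.~Nutov,
Preserving node connectivity: edge sampling, orientations and a question of Lov\'asz,
arXiv:2612.34646 (2026).

\bibitem{FG}
A.~Frank and A.~Gy\'arf\'as,
How to orient the edges of a graph?,
in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 353--364.

\bibitem{GJKV}
D.~Garamv\"olgyi, T.~Jord\'an, C.~Kir\'aly and S.~Vill\'anyi,
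Highly connected orientations from edge-disjoint rigid subgraphs,
\emph{Forum Math. Pi} \textbf{13} (2025), e11.

\bibitem{Jackson}
B.~Jackson,
Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs,
\emph{J. Graph Theory} \textbf{12} (1988), 429--436.

\bibitem{JLV}
T.~Jord\'an, X.~Liu and S.~Vill\'anyi,
Degree sum conditions for graph rigidity,
arXiv:2510.25689 (2025).

\bibitem{Karger}
D.~R.~Karger,
Random sampling in cut, flow, and network design problems,
\emph{Math. Oper. Res.} \textbf{24} (1999), 383--413.

\bibitem{KLM}
M.~Krivelevich, A.~Lew and P.~Michaeli,
Minimum degree conditions for graph rigidity,
arXiv:2412.14364 (2024).

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams,
On orientations, connectivity and odd-vertex-pairings in finite graphs,
\emph{Canad. J. Math.} \textbf{12} (1960), 555--567.

\bibitem{Robbins}
H.~E.~Robbins,
A theorem on graphs, with an application to a problem of traffic control,
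\emph{Amer. Math. Monthly} \textbf{46} (1939), 281--283.

\bibitem{Thomassen1989}
C.~Thomassen,
Configurations in graphs of large minimum degree, connectivity, or chromatic number,
\emph{Ann. New York Acad. Sci.} \textbf{555} (1989), 402--412.

\bibitem{Thomassen2015}
C.~Thomassen,
Strongly $2$-connected orientations of graphs,
\emph{J. Combin. Theory Ser. B} \textbf{110} (2015), 67--78.

\bibitem{Woodall}
D.~R.~Woodall,
Sufficient conditions for circuits in graphs,
\emph{Proc. London Math. Soc.} (3) \textbf{24} (1972), 739--755.

\bibitem{Zhou}
J.~Zhou, J.~Bang-Jensen, T.~Zhou and J.~Yan,
Highly connected spanning oriented subdigraphs in generalizations of semicomplete digraphs,
arXiv:2607.17150 (2026).

\end{thebibliography}
\end{document}
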